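\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,bm,cite}
\newcommand{\asb}{\bar{\alpha}_s}
\newcommand{\zm}{z_{\min}}
\newcommand{\eps}{\epsilon}
\allowdisplaybreaks

\title{Structure functions at small $x$ with complete
next-to-leading logarithmic accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute in closed form the NLO Mellin space impact factors of the virtual
photon for massless quarks. They contain functions proportional to $C_F$ which
are missing from the analytic expressions used so far. From them we obtain the
ratio $F_L/F_2$ and the coupled evolution of $F_2$ and $F_L$ to all orders in
$\alpha_s\ln 1/x$, including quarks and the running coupling, one logarithmic
order beyond present resummations. The result agrees with the known one-, two-
and three-loop calculations, and it determines the $\ln x/x$ term of the
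four-loop gluon coefficient function of $F_L$.
\end{abstract}

\section{Introduction}

Most of what is known about the proton at small Bjorken $x$ comes from the
structure functions $F_2$ and $F_L$ of Deep Inelastic Scattering (DIS), measured
at HERA. Their dependence on $Q^2$ is governed by the DGLAP equation
\cite{DGLAP}. The singlet splitting functions are now known to four loops
\cite{P4}, and the coefficient functions to three loops \cite{FL3,F23}. Both
contain powers of $\ln 1/x$ which spoil the expansion at high energy.

These logarithms are resummed by the BFKL equation, known at leading (LL)
\cite{BFKL} and next-to-leading logarithmic (NLL) \cite{NLL} accuracy. The
expansion becomes stable once collinear terms are resummed as well
\cite{CCSS,matrix,ABF,WT}, and it then describes the HERA data well
\cite{WT,Ball}. In particular, Li and Sta\'sto \cite{LS} fitted $F_2$ with the
renormalization group improved equation of Ciafaloni, Colferai, Salam and
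Sta\'sto (CCSS). They combined the NLL kernel with the LO photon impact factor
with exact kinematics \cite{BNP}, and left the NLO impact factor and the
evolution of quarks as open problems.

The limitation to the LO impact factor is shared by the other resummations of
DGLAP evolution. The logarithmic accuracy of their quark splitting functions and
coefficient functions is that reached by Catani and Hautmann in 1994 \cite{CH};
see \cite{BFS,MV} for the present status. This is LL accuracy for $F_L/F_2$.
Catani \cite{Catani} showed that the scheme independent evolution of $(F_2,F_L)$
at NLL needs one more tower of logarithms in the coefficient function of $F_L$.
We count logarithms relative to the first nonvanishing tower, so this tower is
NLL here, although it is called NNLL in the collinear literature.

The missing tower is controlled by the NLO impact factor. After the work of
\cite{Bartels}, an analytic expression was given by Balitsky and Chirilli
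\cite{BC} and used in \cite{IMP,CLS}. Colferai, Li and Sta\'sto \cite{CLS}
observed that it lacks a collinear pole proportional to $C_F$, but a collinear
argument cannot supply the whole function. A complete NLO result exists in the
dipole picture \cite{Beuf,HLP,DHLZ}, as a multidimensional integral which is
evaluated numerically in applications.

In this paper we evaluate that integral analytically in the linear regime. We
obtain the complete impact factors, Eq.~\eqref{eq:H}, the NLL ratio of the
structure functions, Eqs.~\eqref{eq:LT} and \eqref{eq:Theta}, and their NLL
evolution, Eq.~\eqref{eq:Gamma}. This supplies the NLO impact factor and the
quark effects left open in \cite{LS} at NLL accuracy, and completes the kernel of
\cite{Catani}. To our knowledge the $C_F$ functions, the complete ratio and
kernel, and the four-loop relation \eqref{eq:four} are new. Like the works above,
we assume high energy factorization. The calculation is analytic and for massless
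quarks, and no new fit is made.

The paper is organized as follows. In Sec.~\ref{sec:dipole} we recall the NLO
dipole formula and rewrite it in three-jet variables. The contributions to the
impact factors are computed in Sec.~\ref{sec:impact}. In Sec.~\ref{sec:results}
we derive the results for the structure functions and compare them with fixed
order calculations and earlier work. We close with conclusions and an outlook.

\section{Dipole factorization at NLO}
\label{sec:dipole}

\subsection{Recap of the dipole formula}

We label the quark, antiquark and gluon by $1,2,3$. They carry fractions $z_i$ of
the photon momentum $q^+$ and have transverse positions $\bm r_i$. We write
$\bar z=1-z$ for any fraction, $\asb=\alpha_sN_c/\pi$, and
\begin{equation}
X^2=\sum_{i<j}z_iz_jr_{ij}^2,\qquad h_L(z)=4z\bar z,\quad h_T(z)=1-2z\bar z,
\qquad {\cal K}_L=K_0^2,\quad {\cal K}_T=K_1^2,
\end{equation}
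where $K_n$ are Bessel functions. Let $N(r)$ be the dipole amplitude, integrated
over impact parameter and averaged over azimuth, and let $N_{ij}=N(r_{ij})$. In
the linear (BFKL) regime the $q\bar qg$ state scatters with the amplitude
\begin{equation}
N_{123}=N_{12}+\frac{N_c}{2C_F}\,(N_{13}+N_{23}-N_{12}).
\end{equation}
The result of \cite{Beuf,HLP}, in the form given in \cite{DHLZ}, reads for
$\lambda=T,L$
\begin{align}
\frac{F_\lambda}{\cal C}={}&\int_0^1\! dz\int\! d^2r\; z\bar z\,h_\lambda(z)\,
{\cal K}_\lambda(Q\sqrt{z\bar z}\,r)\,N(r)
\Big[1+\frac{\alpha_sC_F}{\pi}\Big(\frac12\ln^2\frac z{\bar z}-\zeta_2+\frac52\Big)\Big]
\nonumber\\
&+\frac{\alpha_sC_F}{\pi}\int\! dz_1\int_{\zm}^{\bar z_1}\frac{dz_3}{z_3}
\int\frac{d^2r_{12}\,d^2r_3}{2\pi}\nonumber\\
&\qquad\times\Big[{\cal I}_\lambda\,{\cal K}_\lambda(QX)\,N_{123}
-{\cal I}^{\rm UV}_\lambda\,{\cal K}_\lambda(Q\sqrt{z_1\bar z_1}\,r_{12})\,N_{12}\Big].
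\label{eq:dipole}
\end{align}
Here $F_2=F_T+F_L$ and ${\cal C}=N_cQ^4\sum_qe_q^2/(4\pi^4)$. With
$\eta=z_3/\bar z_1$ and $J=\bm r_{13}\cdot\bm r_{23}/(r_{13}^2r_{23}^2)$, the
kernels are
\begin{align}
{\cal I}^{\rm UV}_\lambda&=2z_1\bar z_1\,h_\lambda(z_1)\,(1+\bar\eta^2)
\Big(\frac1{r_{23}^2}-J\Big),\nonumber\\
{\cal I}_\lambda&={\cal I}^{\rm UV}_\lambda+2z_1\bar z_1\eta^2
\Big[h_\lambda(z_1)J+\delta_{\lambda T}\,\frac{2z_1z_2r_{13}^2J-z_2\bar z_2}{X^2}\Big].
\label{eq:kernels}
\end{align}
Gluons with $z_3<\zm$ belong to the evolution of $N$. Terms which vanish as
$\zm\to0$ are dropped.

\subsection{The three-jet form}

High energy scattering is related to $e^+e^-$ annihilation by a conformal map
\cite{conformal}, and in a conformal theory the Bessel functions factor out of
the DIS amplitude \cite{CCP}. This motivates the following change of variables,
although no step below assumes conformal symmetry.

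Assign to each parton a massless vector $k_i$ with $k_i^+=z_i$ and
$\bm k_i=z_i(\bm r_i-\sum_jz_j\bm r_j)$. Then $2k_i\cdot k_j=z_iz_jr_{ij}^2$, and
the sum of the three vectors has mass $X$. In its rest frame the usual three-jet
variables are
\begin{equation}
y_{ij}=\frac{z_iz_jr_{ij}^2}{X^2}=x_ix_j\sin^2\frac{\theta_{ij}}2,\qquad
x_1=1-y_{23}\ \ \text{(and cyclic)},\qquad
u_i=\frac{z_i}{x_i}=\frac{1+\cos\theta_i}2 .
\end{equation}
The measure $z\,dz\,d^2r$ is the invariant measure $dk^+d^2k/k^+$. Therefore
\begin{equation}
z_1z_2z_3\,dz_1dz_3\,d^2r_{12}\,d^2r_3\;(\dots)
=\pi^2X^2dX^2\,dy_{13}\,dy_{23}\,\langle\dots\rangle ,
\end{equation}
where $\langle\dots\rangle$ is the average over orientations of the event. The
constant is fixed by the volume of the region $X<1$, which is $\pi^2/4$ on both
sides.

Inserting $r_{ij}^2=X^2y_{ij}/(z_iz_j)$ into \eqref{eq:kernels} gives
\begin{equation}
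\frac{X^2y_{13}y_{23}}{z_1z_2z_3^2}\,{\cal I}_\lambda
=2h_\lambda(z_1)\Big[x_1-2y_{13}+\frac{\bar z_1y_{13}-z_1y_{23}}{z_3}\Big]
+\begin{cases}8z_1z_3y_{13},&L,\\ 2y_{13}^2-4z_1z_3y_{13},&T.\end{cases}
\end{equation}
Only the part symmetric under $1\leftrightarrow2$ contributes. Using
$z_1\bar z_1-z_2\bar z_2=z_3(z_1-z_2)$, one finds for both polarizations that
this part equals
\begin{equation}
x_1^2\,h_\lambda(u_1)+x_2^2\,h_\lambda(u_2).
\end{equation}
This is the numerator of the $e^+e^-\to q\bar qg$ cross section. By the same
symmetry we may replace it with $2x_1^2h_\lambda(u_1)$. As in the subtraction
method of \cite{CS}, we treat parton 1 as a spectator and put
\begin{equation}
y_{23}=y,\qquad y_{13}=\bar y\,w,\qquad
N_B=N\big(X/\sqrt{u_1\bar u_1}\big).
\end{equation}
The real term then has the weight
$(\alpha_sC_F/\pi)\,dy\,dw\,\bar y^2/(yw)$ relative to a Born term with the same
$X$ and with $z=u_1\equiv u$.

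We write $N_{123}=(N_{123}-N_B)+N_B$. The difference vanishes in both collinear
limits. To collect the terms proportional to $N_B$, we exclude the discs
$r_{13},r_{23}<\ell$, with $\ell\to0$, and set $\Lambda=\ln[X^2/(u\bar u\ell^2)]$.
The conditions on the real term become
\begin{equation}
y>w\bar w\,\frac{\bar u}{u}\,e^{-\Lambda},\qquad
w>y\,\frac{u}{\bar u}\,e^{-\Lambda},\qquad
z_3\simeq\big|\sqrt{yu}+e^{i\phi}\sqrt{w\bar u}\,\big|^2>\zm ,
\end{equation}
where $\phi$ is the azimuth of the gluon around parton 1. The average of
$\ln z_3$ over $\phi$ is $\ln\max(yu,w\bar u)$, so the last condition can be
replaced by $\max(yu,w\bar u)>\zm$. We split $\bar y^2/(yw)=1/(yw)+(y-2)/w$. The
first piece gives the area of a polygon in the $(\ln y,\ln w)$ plane, plus
$\zeta_2$ from the factor $\bar w$. Together,
\begin{equation}
\int\frac{dy\,dw\,\bar y^2}{yw}
=\Big[\Lambda\ln\frac{u\bar u}{\zm^2}-\frac12\ln^2\frac{\bar u}u+\zeta_2\Big]
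-\Big[\frac32\Lambda+\frac32\ln\frac{\bar u}u+\frac74\Big].
\label{eq:realB}
\end{equation}
The term odd under $u\leftrightarrow\bar u$ integrates to zero.

For the UV term in \eqref{eq:dipole} we use
$\int d^2r_3\,(r_{23}^{-2}-J)=\pi\Lambda$. After symmetrization in
$u\leftrightarrow\bar u$ it contributes $-\Lambda[\ln(u\bar u/\zm^2)-3/2]$. Adding
this and the first line of \eqref{eq:dipole} to \eqref{eq:realB} leaves
$5/2-7/4=3/4$, the familiar correction to the total $e^+e^-$ cross section. Thus
\begin{align}
F_\lambda={}&\pi{\cal C}\int_0^\infty\! dX^2\,{\cal K}_\lambda(QX)
\bigg\{\Big(1+\frac{3\alpha_sC_F}{4\pi}\Big)\int_0^1du\,h_\lambda(u)N_B
+\frac{\alpha_s}\pi\int_0^1\frac{dy\,dw\,\bar y^2}{yw}\nonumber\\
&\times\Big\langle h_\lambda(u_1)\Big[C_F(N_{12}-N_B)
+\frac{N_c}2\,\theta(z_3-\zm)(N_{13}+N_{23}-N_{12})\Big]\Big\rangle\bigg\}.
\label{eq:master}
\end{align}

\section{Contributions to the impact factors}
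\label{sec:impact}

The Mellin space impact factor is the value of \eqref{eq:master} for
$N(r)=r^{2s}$ with $0<{\rm Re}\,s<1$. We use the notation
\begin{equation}
\sigma=1-s,\qquad p=\sigma s,\qquad
\chi=2\psi(1)-\psi(\sigma)-\psi(s),\qquad S=\frac{\pi^2}{\sin^2\pi\sigma}.
\end{equation}
We have $N_{ij}=X^{2s}D_{ij}$ with $D_{ij}=[\sin^2(\theta_{ij}/2)/(u_iu_j)]^s$,
and $N_B=X^{2s}D_B$ with $D_B=(u_1\bar u_1)^{-s}$. The braces in
\eqref{eq:master} therefore equal $X^{2s}H_\lambda$, with $H_\lambda$ independent
of $X$. The integral over $X$ gives
\begin{equation}
F_\lambda=\frac{\pi{\cal C}}{Q^2}\Big(\frac4{Q^2}\Big)^{s}M_\lambda H_\lambda,
\qquad M_L=\frac{\Gamma(1+s)^4}{\Gamma(2+2s)},\qquad M_T=\frac{1+s}{s}\,M_L .
\label{eq:MH}
\end{equation}
It is simplest to compute with the weights $h_L$ and $h_U\equiv1$. Then
$H_T=H_U-H_L/2$.

\subsection{Born contribution and angular averages}

In terms of the Euler beta function, the Born terms are
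\begin{equation}
H_U^{(0)}=B(\sigma,\sigma),\qquad
H_L^{(0)}=\frac{2\sigma}{1+2\sigma}H_U^{(0)},\qquad
H_T^{(0)}=\frac{1+\sigma}{1+2\sigma}H_U^{(0)} .
\end{equation}
At NLO we need the standard angular integral \cite{vN}
\begin{equation}
\langle u_i^{-\alpha}u_j^{-\beta}\rangle=B(1-\alpha,1-\beta)\;
{}_2F_1\big(\alpha,\beta;1;\cos^2(\theta_{ij}/2)\big).
\end{equation}
Let $\tau_{ij}=\cot^2(\theta_{ij}/2)$, so that $\tau_{12}=yw/\bar w$ and
$\tau_{13}=y\bar w/w$. A Pfaff transformation and the Mellin--Barnes
representation of ${}_2F_1$ give
\begin{equation}
\langle u_i^nD_{ij}\rangle=H_U^{(0)}\int_{C_-}\frac{d\nu}{2\pi i}\,m(\nu)
\frac{(\sigma+\nu)_n}{(2\sigma)_n}\,\tau_{ij}^\nu,\qquad
m(\nu)=\frac{\Gamma(\sigma+\nu)\Gamma(s+\nu)\Gamma(-\nu)}
{\Gamma(\sigma)\Gamma(s)\Gamma(1+\nu)} .
\label{eq:MB}
\end{equation}
The contour $C_-$ runs upwards just to the left of $\nu=0$. It follows that
\begin{equation}
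\langle h_\lambda(u_i)D_{ij}\rangle=H_\lambda^{(0)}\int_{C_-}\frac{d\nu}{2\pi i}\,
m(\nu)\rho_\lambda(\nu)\,\tau_{ij}^\nu,\qquad
\rho_U=1,\quad\rho_L=1-\frac{\nu^2}{\sigma^2}.
\end{equation}
Subtracting the value at $\tau_{ij}=0$, which is the Born term, moves the contour
to $C_+$, where $0<{\rm Re}\,\nu<1$. Finally, Eq.~\eqref{eq:MB} with $n=0$ and
$s\to s-1$ gives
\begin{equation}
4x_1x_3\langle u_1u_3D_{13}\rangle=y_{13}H_L^{(0)}\int\frac{d\nu}{2\pi i}\,
m(\nu)\,\frac{\sigma+\nu}{\sigma-\nu}\,\tau_{13}^\nu ,
\label{eq:mixed}
\end{equation}
where $C_-$ is deformed to keep the pole $\nu=\sigma$ on its left.

All the remaining integrals involve $W(\nu)=m(\nu)\Gamma(-\nu)\Gamma(1+\nu)$.
Since $\sigma+s=1$, Barnes' second lemma gives, with the pole $\nu=-c$ on the left
of the contour,
\begin{equation}
\int_{C_-}\frac{d\nu}{2\pi i}\frac{W(\nu)}{\nu+c}=G(c)\equiv
\frac{\Gamma(\sigma)\Gamma(s)\Gamma(c)^2}{\Gamma(\sigma+c)\Gamma(s+c)} .
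\end{equation}
We need $G(1)=1/p$, $G(2)=1/[p(2+p)]$ and $G(-\sigma)=0$. Near the origin
$W=\nu^{-2}(1-\chi\nu+\dots)$, so the same integral along $C_+$ equals
\begin{equation}
G_+(c)=G(c)-\frac\chi c-\frac1{c^2},\qquad G_+(0)=\frac{\chi^2-S}2+\zeta_2 .
\end{equation}

\subsection{The $C_F$ contribution}

We write the term with $N_{12}-N_B$ as
$(\alpha_sC_F/\pi)H^{(0)}_\lambda\Delta_\lambda$. The integral of $\tau_{12}^\nu$
over $y$ and $w$ is $B(\nu,3)B(\nu,1-\nu)$. Hence
\begin{equation}
\Delta_\lambda=-\int_{C_+}\frac{d\nu}{2\pi i}\,
\frac{2\,W(\nu)\rho_\lambda(\nu)}{\nu(\nu+1)(\nu+2)} .
\end{equation}
Partial fractions give $\Delta_U=-G_+(0)+2G_+(1)-G_+(2)$ and
$\Delta_L-\Delta_U=2[2G_+(2)-G_+(1)]/\sigma^2$, that is
\begin{equation}
\Delta_U=\frac{S-\chi^2-3\chi}2-\zeta_2-\frac74+\frac3{2p}+\frac1{2(2+p)},\qquad
\Delta_L=\Delta_U+\frac{p}{\sigma^2(2+p)} .
\label{eq:Delta}
\end{equation}

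\subsection{The $N_c$ contribution}

We first replace the cutoff on $z_3$ by the factor $(y_{13}y_{23})^\eps$, with
small $\eps>0$. This choice plays the role of the composite dipole of \cite{BC}.
The measure $d\mu=dy\,dw\,(yw)^{\eps-1}\bar y^{\eps}$ is symmetric under
$1\leftrightarrow2$, so we can exchange these labels in the term with $D_{23}$.
The contribution is then $\frac12\asb H^{(0)}_\lambda{\cal A}_\lambda$, where
\begin{align}
H^{(0)}_\lambda{\cal A}_\lambda=\int d\mu\,\Big\langle
&x_1^2h_\lambda(u_1)\big[2(D_{13}-D_B)-(D_{12}-D_B)+D_B\big]\nonumber\\
&+\big[x_2^2h_\lambda(u_2)-x_1^2h_\lambda(u_1)\big]D_{13}\Big\rangle .
\end{align}
In this order the four terms give
${\cal A}_\lambda=2I_\lambda-\Delta_\lambda+I_B+E_\lambda$. Terms of order $\eps$
are omitted from here on. The third term is
\begin{equation}
I_B=\frac{B(\eps,3+\eps)}\eps=\frac1{\eps^2}-\frac3{2\eps}+3-\zeta_2 .
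\end{equation}

The first term is the integral of
$m\rho_\lambda B(\eps+\nu,3+\eps)B(\eps-\nu,1+\nu)$ along
$0<{\rm Re}\,\nu<\eps$. We move the contour to the right of $\nu=\eps$. There we
may set $\eps=0$, and the integral is $-\Delta_\lambda$. The pole adds
$m(\eps)\rho_\lambda(\eps)B(2\eps,3+\eps)$, so
\begin{equation}
2I_\lambda=-2\Delta_\lambda-\frac{\rho_\lambda(\eps)}{\eps^2}
\exp\Big[-\eps(\chi+3)+\eps^2\Big(\frac S2+5-2\zeta_2\Big)\Big].
\end{equation}

For the last term we use momentum conservation in the form
\begin{align}
x_2^2-x_1^2&=x_3^2+2x_1x_3-4y_{13},\nonumber\\
x_2^2h_L(u_2)-x_1^2h_L(u_1)&=x_3^2h_L(u_3)+4x_1x_3(u_1+u_3-2u_1u_3)-4y_{13}.
\end{align}
Equations \eqref{eq:MB}--\eqref{eq:mixed} then give
$E_\lambda=\int d\mu\int\frac{d\nu}{2\pi i}\,m(\nu)\,\tau_{13}^\nu\,e_\lambda$,
with $-\eps<{\rm Re}\,\nu<0$ and
\begin{align}
e_U&=x_3^2+2x_1x_3-4y_{13},\nonumber\\
e_L&=x_3^2\,\rho_L+\frac{2(1+2\sigma)}\sigma
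\Big[x_1x_3\Big(1+\frac\nu\sigma\Big)-y_{13}\Big]
-2y_{13}\,\frac{\sigma+\nu}{\sigma-\nu}.
\end{align}
Here $x_1=\bar y$ and $x_3=y+\bar yw$. A monomial $y^i\bar y^jw^k$ integrates to
$B(\eps+i+\nu,1+\eps+j)B(\eps+k-\nu,1+\nu)$.

We move the contour to the left of $\nu=-\eps$. The residue comes from $y=0$,
where $e_\lambda=w^2-2w-2\eps w\,\delta_{\lambda L}/\sigma^2+O(\eps^2)$. With
$m(-\eps)=1/\eps+\chi+O(\eps)$, the residue is
$E_0-2\delta_{\lambda L}/\sigma^2$, where
\begin{equation}
E_0=-\frac3{2\eps}-\frac32\chi+\frac94 .
\end{equation}
On the shifted contour we set $\eps=0$. The integration over $y$ and $w$ then
replaces $m$ by $W$ and
\begin{equation}
x_3^2\to0,\qquad x_1x_3\to-\frac1{(\nu+1)(\nu+2)},\qquad y_{13}\to-\frac1{\nu+1}.
\end{equation}
The partial fraction $1/(\nu-\sigma)$ drops out because $G(-\sigma)=0$. We find
\begin{align}
E_U&=E_0+2G(1)+2G(2)=E_0+\frac3p-\frac1{2+p},\nonumber\\
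E_L&=E_0-\frac2{\sigma^2}+\frac{2(1+2\sigma)}{\sigma^2}\big[G(1)-(2-\sigma)G(2)\big]
-\frac{2s\,G(1)}{1+\sigma}=E_0+\frac{2(1+2\sigma)}{\sigma(1-\sigma^2)} .
\end{align}
The double poles cancel in the sum, and ${\cal A}_\lambda=\chi/\eps+A_\lambda$
with
\begin{equation}
A_U=\chi^2-2S+4\zeta_2+1-\frac3{2p}-\frac5{2(2+p)},\qquad
A_L=A_U+\frac{2(1-2p)}{\sigma^2(2+p)} .
\label{eq:A}
\end{equation}

To restore the cutoff we subtract the region $z_3<\zm$. There the gluon is soft,
$y_{13}y_{23}=z_3^2r_{13}^2r_{23}^2/(u\bar u\,r_{12}^4)$, and the emission is given
by the LL dipole kernel. Setting $r_{12}=1$, this region multiplies the Born
integrand by
\begin{equation}
\asb\,\frac{\zm^{2\eps}}{2\eps\,(u\bar u)^{\eps}}
\int\frac{d^2r_3}{2\pi}\,\frac{r_{13}^{2s}+r_{23}^{2s}-1}{(r_{13}^2r_{23}^2)^{1-\eps}}
=\asb\,\frac{\zm^{2\eps}}{2\eps\,(u\bar u)^{\eps}}
\Big[\chi+\frac\eps2(\chi^2-3\chi')\Big],
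\end{equation}
where $\chi'=d\chi/d\sigma$. We used
\[
\int\frac{d^2r_3}\pi\,r_{13}^{2\alpha-2}r_{23}^{2\beta-2}
=\frac{\Gamma(\alpha)\Gamma(\beta)\Gamma(1-\alpha-\beta)}
{\Gamma(1-\alpha)\Gamma(1-\beta)\Gamma(\alpha+\beta)} .
\]
The Born average of $\ln u\bar u$ is $\partial_\sigma\ln H_\lambda^{(0)}$. The
complete result for $\lambda=U,L$ is therefore
\begin{equation}
\boxed{\begin{aligned}
\frac{H_\lambda}{H^{(0)}_\lambda}={}&1+\asb\chi\ln\frac1{\zm}
+\frac{\alpha_sC_F}\pi\Big(\frac34+\Delta_\lambda\Big)\\
&+\frac{\asb}2\Big(A_\lambda+\chi\,\partial_\sigma\ln H_\lambda^{(0)}
-\frac{\chi^2-3\chi'}2\Big).\end{aligned}}
\label{eq:H}
\end{equation}
With \eqref{eq:MH}, \eqref{eq:Delta} and \eqref{eq:A}, this gives both NLO impact
factors.

\section{Results for the structure functions}
\label{sec:results}

Let $\omega$ be the moment variable, $F\sim x^{-\omega}$, and let a dot denote the
derivative with respect to $t=\ln Q^2$. We put $a=\alpha_s(Q^2)/4\pi$, so that
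$\dot a=-\beta_0a^2+\dots$ with $\beta_0=(11N_c-2n_f)/3$. We expand in $a$ at fixed
$\xi=\asb/\omega$, and NLL means relative order $a$. The LL anomalous dimension
solves $\xi\chi(\gamma_0)=1$, which gives
\begin{equation}
\gamma_0=\xi+2\zeta_3\xi^4+\dots,\qquad \dot\gamma_0=a\beta_0\,\chi/\chi' .
\end{equation}

\subsection{The ratio $F_L/F_2$}

The amplitude $N$ depends on energy through $\zm q^+$, and $q^+\propto Q^2/x$ for
a fixed target. A Mellin component $r^{2s}(\zm q^+)^\omega$ therefore gives
$F_\lambda\propto x^{-\omega}(Q^2)^\gamma$ with $\gamma=\sigma+\omega$. In terms of
relative order $a$ we may use the LL equation $\omega=\asb\chi$. The dependence on
$\zm$ then cancels, and the derivative term in \eqref{eq:H} shifts the argument of
$H^{(0)}_\lambda$ from $\sigma$ to $\gamma-\omega/2$.

A relative change of $H_L/H_U$ produces a relative change of $H_L/H_T$ which is
larger by the factor $(1+2\sigma)/(1+\sigma)$. Writing $p=\gamma(1-\gamma)$ from now
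on, we obtain
\begin{equation}
\boxed{\;\frac{F_L}{F_T}=\frac{1+\omega-\gamma}{2+\omega-\gamma}\;
\frac{2\gamma-\omega}{1+\gamma-\omega/2}
\left[1+\frac{\alpha_s}\pi\,
\frac{(1+2\gamma)\,[\,C_F\,p+N_c(1-2p)\,]}{\gamma^2(1+\gamma)(2+p)}\right].}
\label{eq:LT}
\end{equation}
All transcendental functions have cancelled. So has any dependence on the
definition of the dipole amplitude or of the unintegrated gluon density.

The commutator of $\partial_t$ with $a$ is of order $a^2$. With running coupling,
Eq.~\eqref{eq:LT} thus holds at NLL as an operator relation, with
$\gamma\to\partial_t$. The NLL kernel does not enter it. It can therefore be
combined with any resummed evolution which reduces to BFKL, such as the CCSS
equation.

To expand it, let $\gamma_+=\dot F_2/F_2=\gamma_0+O(a)$ on the twist-two BFKL
solution. For a smooth function $\Phi$ one has
\begin{equation}
\Phi(\partial_t)F_2=\Big[\Phi(\gamma_+)+\tfrac12\dot\gamma_0\,\Phi''(\gamma_0)
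+O(a^2)\Big]F_2 .
\label{eq:WKB}
\end{equation}
The ratio $R_+=F_L/F_2$ on this solution is then
\begin{equation}
R_+=R_0(\gamma_+)\big[1+a\,\Theta(\gamma_0)\big],\qquad R_0(\gamma)=\frac{2p}{2+3p}.
\label{eq:R}
\end{equation}
The function $R_0$ is the LL result of \cite{CH}. The NLL correction is
\begin{align}
\Theta(\gamma)={}&\frac4{2+3p}\bigg\{N_c\,\chi
\Big[\frac{1+\gamma}{1-\gamma}-\frac{2-\gamma}{2\gamma}\Big]
+\frac{(1+2\gamma)[C_Fp+N_c(1-2p)]}{\gamma^2(1+\gamma)}\bigg\}
+\frac{\beta_0}2\frac{\chi}{\chi'}\frac{R_0''}{R_0}
\label{eq:Theta}\\
={}&\frac{N_c+2C_F}\gamma+\Big[\frac{N_c}2-3C_F+\frac52\beta_0\Big]
+\Big[\Big(\frac{59}4-4\zeta_3\Big)N_c+\frac72C_F-\frac{19}2\beta_0\Big]\gamma
\nonumber\\
&+\Big[\Big(12\zeta_3-\frac{219}8\Big)N_c-\frac{23}4C_F
+\frac{263}8\beta_0\Big]\gamma^2+\dots
\label{eq:series}
\end{align}
The correction is large. At fixed coupling the saddle point for $x\to0$ lies at
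$\gamma=(1+\omega)/2$ with $\omega=4\asb\ln2$. There \eqref{eq:LT} gives
$F_L/F_T=\frac29(1+3.15\,\alpha_s)$ for $N_c=3$.

\subsection{Evolution including quarks}

The unintegrated gluon density obeys
$\omega f=[\asb(t)\chi(\partial_t)+\asb^2\chi_1(\partial_t)]f$. Here $\chi_1$ is the
NLL eigenvalue of \cite{NLL}, including quark loops, with the energy scale and the
argument of the coupling both equal to $k^2$. Up to relative order $a$ one has
$F_2\propto a\,\varphi(\partial_t)f$, with \cite{CH}
\begin{equation}
\varphi(\gamma)=\frac{(2+3p)\,\Gamma(\gamma)^2\,\Gamma(1-\gamma)^2}
{(3-2\gamma)\,\Gamma(\frac32+\gamma)\,\Gamma(\frac32-\gamma)} .
\end{equation}
The omitted term changes $\dot F_2/F_2$ only at order $a^2$. Applying the expansion
\eqref{eq:WKB} to $f$ gives the standard result
\begin{equation}
\gamma_+=\gamma_0-\asb\frac{\chi_1}{\chi'}
+a\beta_0\Big[\frac\chi{\chi'}\Big(\frac{\varphi'}\varphi
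-\frac{\chi''}{2\chi'}\Big)-1\Big]\Big|_{\gamma=\gamma_0}.
\label{eq:gplus}
\end{equation}

The DGLAP system for the quark singlet $\Sigma$ and the gluon $g$ has a second
solution. To find it, we write the $\overline{\rm MS}$ moments as
\begin{equation}
\{P_{qg},\,c_{L,g},\,c_{2,g}\}=\tfrac43n_fa\,
\{q_0+\omega q_1,\ l_0+\omega l_1,\ b_0+\omega b_1\},
\end{equation}
where $q_j,l_j,b_j$ are functions of $\xi$ and the mean squared charge is factored
out. With $\varrho=4n_fC_F/(3N_c)$, the leading terms of the quark entries are
\cite{CH}
\begin{align}
P_{gq}&=\frac{C_F}{N_c}\gamma_0,& P_{qq}&=a\varrho\,(q_0-1),\nonumber\\
c_{L,q}&=a[2C_F+\varrho\,(l_0-1)],& c_{2,q}&=1+a\varrho\,(b_0-\tfrac12).
\label{eq:colour}
\end{align}
The second solution has $g/\Sigma=-C_F/N_c+O(a)$. The functions of $\xi$ then
cancel, and on this solution
\begin{equation}
\gamma_-\equiv\dot F_2/F_2=-a\varrho,\qquad R_-\equiv F_L/F_2=a(2C_F-\varrho),
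\end{equation}
up to $O(a^2)$. Both solutions must satisfy $\dot F_i=\sum_j\Gamma_{ij}F_j$ with
$i,j=2,L$. This fixes the singlet kernel:
\begin{equation}
\boxed{\begin{aligned}
\Gamma_{2L}&=\frac{\gamma_+-\gamma_-}{R_+-R_-},&\qquad
\Gamma_{22}&=\gamma_--R_-\Gamma_{2L},\\
\Gamma_{LL}&=\frac{\gamma_+R_++\dot\gamma_0R_0'}{R_+-R_-},&
\Gamma_{L2}&=-R_-\Gamma_{LL}.\end{aligned}}
\label{eq:Gamma}
\end{equation}
With \eqref{eq:R}, \eqref{eq:Theta} and \eqref{eq:gplus}, all four entries are known
to all orders in $\xi$, with errors of order $a^2$. They do not depend on a
factorization scheme.

\subsection{Comparison with fixed order calculations}

The function $\Theta$ can also be computed in collinear factorization, which gives
an independent test. On the $+$ solution the ratio $v=\Sigma/g$ obeys
\begin{equation}
v=\frac{P_{qg}-\dot v}{\dot g/g-P_{qq}},\qquad
\frac{\dot g}g=P_{gg}+P_{gq}v=P_{gg}+a\varrho\,q_0\equiv\gamma_0+ag_1 ,
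\end{equation}
and $F_i=(c_{i,g}+c_{i,q}v)\,g$. We define $d_j=q_j+\gamma_0b_j$. Then
\[
\gamma_+=\gamma_0+ag_1-a\beta_0\,\xi\partial_\xi\ln(\xi d_0/\gamma_0),\qquad
R_0(\gamma_0)=\gamma_0l_0/d_0 .
\]
Expanding $F_L/F_2$ to first order in $a$ gives $\Theta=T_1+T_2+T_3+T_4$, with
\begin{align}
T_1&=\frac{4N_c}\xi\Big[\frac{l_1}{l_0}-\frac{d_1}{d_0}\Big],&
T_2&=\frac{q_0}{\gamma_0}\Big[\frac{2C_F-\varrho}{l_0}
+\varrho\,\frac{1+\gamma_0/2}{d_0}\Big],\nonumber\\
T_3&=g_1\Big[\frac{q_0}{\gamma_0d_0}-\frac{R_0'}{R_0}\Big],&
T_4&=\beta_0\Big[\frac{R_0'}{R_0}\,\xi\partial_\xi\ln\frac{\xi d_0}{\gamma_0}
-\frac1{d_0}\partial_\xi\frac{\xi q_0}{\gamma_0}\Big].
\label{eq:T}
\end{align}
Equating this to \eqref{eq:Theta} determines the tower $l_1$ of $c_{L,g}$, to all
orders, from the splitting functions and the coefficient function of $F_2$.

The leading series are \cite{CH}
\begin{align}
q_0&=1+\tfrac53\xi+\tfrac{14}9\xi^2+\big(\tfrac{82}{81}+2\zeta_3\big)\xi^3+\dots,
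\nonumber\\
l_0&=1-\tfrac13\xi+\big(\tfrac{34}9-\zeta_2\big)\xi^2
+\big(\tfrac13\zeta_2+\tfrac83\zeta_3-\tfrac{40}{27}\big)\xi^3+\dots,\nonumber\\
b_0&=\tfrac12+\big(\tfrac{43}{18}-\zeta_2\big)\xi
+\big(\tfrac{617}{81}-\tfrac{13}6\zeta_2+\tfrac23\zeta_3\big)\xi^2+\dots
\end{align}
Expanding around $\omega=0$ the one- and two-loop results \cite{two}, and the
three-loop $P_{gg}$ \cite{P3}, gives
\begin{align}
q_1&=-\tfrac{13}{12}+\big(\zeta_2-\tfrac{67}{12}+\tfrac{3C_F}{4N_c}\big)\xi+\dots,
\nonumber\\
l_1&=-\tfrac56+\big(\tfrac16-\tfrac{C_F}{N_c}\big)\xi+\dots,\qquad
b_1=-\tfrac23-\zeta_2+\dots,\nonumber\\
g_1&=-\tfrac{11}3N_c-\tfrac23n_f+\varrho
+\big(\tfrac{13}6\varrho-\tfrac{23}9n_f\big)\xi\nonumber\\
&\quad+\Big[N_c\big(\tfrac{11}3\zeta_2+2\zeta_3-\tfrac{395}{27}\big)
+\big(n_f-\tfrac32\varrho\big)\big(\tfrac23\zeta_2-\tfrac{71}{27}\big)\Big]\xi^2+\dots
\end{align}
Let $l_{1,k}$ and $d_{1,k}$ be the coefficients of $\xi^k$ in $l_1$ and $d_1$, and
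put $Z_k=4N_c(l_{1,k}-d_{1,k})$. Through order $\xi^2$,
\begin{align}
T_1={}&\frac{N_c}\xi+\tfrac{91}6N_c-7C_F
+\Big[Z_2+\big(\zeta_2-\tfrac{1385}{36}\big)N_c+\tfrac{31}6C_F\Big]\xi\nonumber\\
&+\Big[Z_3+\tfrac13Z_2+10N_cd_{1,2}
+\big(\tfrac{881}{72}+\tfrac{91}6\zeta_2-\tfrac83\zeta_3\big)N_c
+\big(\tfrac{149}{12}-7\zeta_2\big)C_F\Big]\xi^2,\nonumber\\
T_2={}&2C_F\Big[\frac1\xi+2+\big(\zeta_2-\tfrac{14}9\big)\xi
+\big(2\zeta_2-\tfrac83\zeta_3-\tfrac{452}{81}\big)\xi^2\Big]
+\varrho\Big[-2+\big(\tfrac{19}9-2\zeta_2\big)\xi^2\Big],\nonumber\\
T_3={}&g_1\Big[2+\big(\zeta_2-\tfrac{50}9\big)\xi
+\big(\tfrac{673}{81}-\tfrac12\zeta_2-\tfrac23\zeta_3\big)\xi^2\Big],\nonumber\\
T_4={}&\beta_0\Big[\tfrac12-\big(\tfrac{31}{18}+2\zeta_2\big)\xi
+\big(\tfrac{1015}{72}+\tfrac{10}3\zeta_2+2\zeta_3\big)\xi^2\Big].
\end{align}

The terms of order $1/\xi$ are the one-loop test. They add up to $N_c+2C_F$. The
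terms of order $\xi^0$ are the two-loop test. They add up to
\begin{equation}
\tfrac{47}6N_c-3C_F-\tfrac43n_f+\tfrac12\beta_0=\tfrac12N_c-3C_F+\tfrac52\beta_0 .
\end{equation}
Both agree with \eqref{eq:series} in every colour factor.

At order $\xi$, Eq.~\eqref{eq:series} requires
\begin{equation}
Z_2=N_c\big(\tfrac{13}3+10\zeta_2-4\zeta_3\big)+C_F\big(\tfrac{13}9-2\zeta_2\big)
+n_f\big(\tfrac{178}{27}-\tfrac23\zeta_2\big)
+\frac{n_fC_F}{N_c}\big(\tfrac{44}{27}-\tfrac43\zeta_2\big).
\end{equation}
Write $c=\sum a^nc^{(n)}$ and $P=\sum a^{n+1}P^{(n)}$, and let $[\,\cdot\,]_j$ denote
the coefficient of $\omega^{-j}$. The condition becomes
\begin{equation}
[c^{(3)}_{L,g}]_1=[P^{(2)}_{qg}]_1+4N_c\,[c^{(2)}_{2,g}]_0+\tfrac{16}3n_fN_cZ_2 .
\label{eq:three}
\end{equation}
For $N_c=3$ the last term is $727.40\,n_f+83.9276\,n_f^2$, and
$[P^{(2)}_{qg}]_1=-1268.28\,n_f+4.5761\,n_f^2$ \cite{P3}. Integrating the
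parametrization of \cite{F23} term by term gives $[c^{(2)}_{2,g}]_0=-125.3\,n_f$.
The comparison is
\begin{equation}
[c^{(3)}_{L,g}]_1=\begin{cases}
-2044.5\,n_f+88.5037\,n_f^2,&\text{from Eq.~\eqref{eq:three}},\\
-2044.70\,n_f+88.5037\,n_f^2,&\text{three-loop result \cite{FL3,F23}}.\end{cases}
\end{equation}
The rounding of $[c^{(2)}_{2,g}]_0$ alone allows a difference of $0.6\,n_f$, so the
two agree.

\subsection{Prediction at four loops}

We now compare the terms of order $\xi^2$, using
$1/\gamma_0=1/\xi-2\zeta_3\xi^2+\dots$ in \eqref{eq:series}. After eliminating
$d_{1,2}$ in favour of $l_{1,2}$ and $Z_2$, we find
\begin{align}
[c^{(4)}_{L,g}]_2={}&[P^{(3)}_{qg}]_2+4N_c\,[c^{(3)}_{2,g}]_1-10N_c\,[c^{(3)}_{L,g}]_1
\nonumber\\
&+\tfrac{64}3n_fN_c^2\Big\{
N_c\big(\tfrac{23900}{243}-\tfrac{134}9\zeta_2-\tfrac{88}9\zeta_3\big)
-C_F\big(\tfrac{314}{81}+\tfrac43\zeta_2-\tfrac43\zeta_3\big)\nonumber\\
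&\qquad-n_f\big(\tfrac{397}{243}-\tfrac53\zeta_2-\tfrac89\zeta_3\big)
-\frac{n_fC_F}{N_c}\big(\tfrac{1174}{243}-\tfrac29\zeta_2-\tfrac89\zeta_3\big)\Big\}.
\label{eq:four}
\end{align}
For $N_c=3$ one has $[c^{(3)}_{2,g}]_1=-6362.54\,n_f+84.423\,n_f^2$ \cite{F23}. In
$x$ space the result is
\begin{equation}
x\big[c^{(4)}_{L,g}(x)-P^{(3)}_{qg}(x)\big]
=-1318.1\,n_f\ln^2x-\big(19622\,n_f-1514.1\,n_f^2\big)\ln x+O(1).
\end{equation}
The $\ln^2x$ term follows from \cite{CH}, and the $\ln x$ term is the prediction.
Since $P^{(3)}_{qg}$ is known exactly \cite{P4}, this fixes the first subleading
small $x$ term of $c^{(4)}_{L,g}$, which enters $F_L$ at N$^3$LO.

\subsection{Comparison with earlier impact factors}

In \cite{BC} the $C_F$ term is the constant $3\alpha_sC_F/4\pi$. It was inferred
from the photon polarization operator in the absence of a target. That condition
probes only $s=0$, where the functions \eqref{eq:Delta} indeed vanish. For other
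values of $s$ they do not. The pole $\Delta_L\simeq1/(2\sigma)$ is the collinear
$C_F$ term anticipated in \cite{CLS}, and Eq.~\eqref{eq:Delta} shows that the
transverse impact factor is modified too. A common constant cancels in $F_L/F_2$,
so it cannot produce any of the $C_F$ terms tested above.

The impact factor with exact kinematics used in \cite{LS} has no $C_F$ correction
either. It therefore misses the part $2C_F$ of the first NLL coefficient
$N_c+2C_F$, which is $8/17$ of the total.

The $N_c$ part can be compared directly. If $\gamma-\omega/2$ is renamed $\gamma$,
the $N_c$ correction to \eqref{eq:LT} is $\asb$ times
\begin{equation}
\frac\chi{2(1-\gamma)(2-\gamma)}+\frac1{2\gamma^2}-\frac3{4\gamma}
+\frac{13}{9(1+\gamma)}-\frac5{3(1+\gamma)^2}+\frac{25}{36(2-\gamma)} .
\end{equation}
The result of \cite{BC,IMP} is quoted in Eqs.~(46) and (47) of the first arXiv
version of \cite{CLS}. It gives the same expression, provided the signs of the terms
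$1/[\gamma(\gamma-1)]$ and $25/[36(\gamma-2)]$ in Eq.~(46) there are reversed. We have
not traced the origin of these two signs. The one- and two-loop tests select those
found here. Apart from them, our calculation confirms the $N_c$ part of the ratio
implied by \cite{BC}.

\section*{Conclusions and outlook}

We have reduced the NLO dipole formula for DIS to an average over three-jet events
and evaluated it in closed form in the linear regime. The resulting impact factors
contain $C_F$ functions which were missing from the earlier analytic expressions.
Their ratio is the rational function \eqref{eq:LT}. Together with the NLL BFKL kernel
it determines the evolution of $F_2$ and $F_L$ at NLL accuracy, with quarks and
running coupling. The ratio agrees with collinear calculations through three loops
and predicts a four-loop coefficient. These tests do not probe the normalization
common to both impact factors, which drops out of the NLL evolution.

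Several problems remain. The strict expansions \eqref{eq:Theta} and \eqref{eq:gplus}
are singular at $\gamma_0=1/2$, so a fit to data should use \eqref{eq:LT} together
with a resummed kernel such as that of CCSS. Whether this improves the description of
the HERA data is not established here. The charm structure function requires the
extension to massive quarks. Finally, Eq.~\eqref{eq:T} fixes one combination of the
$\overline{\rm MS}$ towers. Obtaining the subleading tower of $P_{qg}$ by itself
would require a calculation in $4-2\eps$ dimensions.

\end{document}
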